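# An exact law for the acceleration of heavy particles in vortex filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the acceleration statistics of heavy particles in stretched vortex filaments, the exact Navier–Stokes solutions commonly used to model intense events in turbulence. At infinite circulation Reynolds number $Re$, the acceleration variance obeys an exact law for every response time $\tau$ and a wide class of strain histories. At small Stokes number $St$, the law says that $\tau$ times the variance equals the viscous dissipation of the filament. At finite $Re$ and small $St$, we obtain all moments as explicit functions of $St\,Re^2$, with errors controlled uniformly in both parameters. The tracer limit is continuous at finite $Re$ and critical at $Re=\infty$, where the moment of order $n$ diverges as $St^{-(3n-2)/4}$. We also treat the transient regime, filaments without symmetry, and polydisperse suspensions.

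## I. Introduction

Droplets and dust grains carried by a turbulent flow lag behind the fluid and are thrown out of its vortices. Their acceleration measures the drag that they feel, and it is a basic input of stochastic models for clouds and sprays.

Cencini *et al.* [1] and Bec *et al.* [2] measured this acceleration in direct numerical simulations. Its variance had already dropped sharply at their smallest Stokes number, $St=0.16$. They attributed this "almost singular" behavior to expulsion from vortex filaments, and found that filtering takes over at large $St$. They left two questions open: the nature of the limit $St\to0$, and how to connect the two regimes in a model depending on both Stokes and Reynolds numbers.

Later simulations separated the two effects [3,4], and a vortex model reproduced them numerically [5]. The closure of Ref. [6] is accurate where preferential concentration is negligible. Bec and Vallée [7] found a drop of over 25% by $St=0.1$ and suggested, from their data, an essential singularity at $St=0$. A phenomenological formula of that type, due to Falkovich, is reported in Ref. [2].

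Particle motion in a single vortex is better understood. Marcu, Meiburg and Newton [8] found the critical Stokes number above which particles leave the axis of a Burgers vortex for a circular orbit. Ejection and concentration profiles in unstrained vortices were studied in Refs. [9–11], and collisions in a Burgers vortex in Ref. [12]. Ensembles of stretched vortices are a classical model of small-scale turbulence [13,14] and have been applied to tracer statistics [15]. To our knowledge, the acceleration laws below have not been derived before.

In this paper we solve the acceleration problem for such filaments. Let $\Gamma$ be the circulation, $\sigma$ the stretching rate, and $\mathcal E=\Gamma^2\sigma/8\pi$ the viscous dissipation per unit length. Let $\mathcal A_2$ be the acceleration variance due to the filament, per unit length and unit ambient particle density. For steady strain and $Re=\Gamma/\nu=\infty$, its time average is exactly

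$$
\tau\,\overline{\mathcal A_2}=\mathcal E\times
\begin{cases}
\dfrac{2}{1+\sqrt{1-2\tau\sigma}}, & \tau\sigma\le 1/2,\\[3mm]
\dfrac1{\tau\sigma}, & \tau\sigma\ge 1/2 .
\end{cases}\tag{1}
$$

At small $\tau\sigma$ and any $Re\geq1$, the stationary value is

$$
\tau\mathcal A_2=\mathcal E\,G\!\left(\frac{\tau\sigma Re^2}{32\pi^2}\right)\left[1+O(\tau\sigma+Re^{-2})\right],\tag{2}
$$

where $G$ is explicit and increases from 0 to 1. These results are theorems about filament flows. Applying them to fully developed turbulence requires a modelling assumption, which we state separately.

Sections II and III define the dynamics, the flows and the observables. Section IV treats preferential concentration, Sec. V the acceleration, and Sec. VI polydisperse suspensions. Section VII concludes.

## II. Heavy particle dynamics

As in Ref. [1], the particles are passive, gravity is neglected, and the only force is Stokes drag:

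$$
\dot{\boldsymbol X}=\boldsymbol V,\qquad \boldsymbol a=\dot{\boldsymbol V}=\frac{\boldsymbol u(\boldsymbol X,t)-\boldsymbol V}{\tau}.\tag{3}
$$

They are seeded uniformly at $t=0$ with the local fluid velocity. The Stokes number is $St=\tau/\tau_\eta$, with $\tau_\eta$ the Kolmogorov time. For a single filament, the natural measure of inertia is $\tau\sigma$.

In all our flows, the axial velocity is $\sigma(t)z$ and the transverse velocity does not depend on $z$. The axial motion therefore decouples and is unaffected by the swirl. We write the transverse position as a complex number $X=re^{i\theta}$, with conjugate $X^*$ and initial value $x_0$.

## III. Details on the flows and the observables

Put $L=\Gamma/2\pi>0$. The transverse velocity

$$
u=-\frac{\sigma(t)}2X+U,\qquad U=i\Omega X,\qquad \Omega=\frac{\ell}{r^2},\qquad \ell=Lf(r^2/\delta^2),\qquad f(y)=1-e^{-y}\tag{4}
$$

gives an exact unforced Navier–Stokes solution when $d\delta^2/dt=4\nu-\sigma\delta^2$ [14]. For constant $\sigma$ and $\delta^2=4\nu/\sigma$, it is the Burgers vortex. The swirl dissipates, per unit length,

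$$
\mathcal E=\nu\int\omega^2\,d^2X=\frac{\Gamma^2}{8\pi}\Big(\sigma+\frac{d\ln\delta^2}{dt}\Big).\tag{5}
$$

If $\sigma$ stays between positive constants, the time average is $\overline{\mathcal E}=\Gamma^2\overline\sigma/8\pi$, independently of $\nu$. By $Re=\infty$ we mean the limiting field $\delta\to0$, for which $U=iL/X^*$.

Without swirl, particles would follow $X=\rho(t)x_0$, where

$$
\tau\ddot\rho+\dot\rho+\tfrac12\sigma\rho=0,\qquad \rho(0)=1,\quad \dot\rho(0)=-\tfrac12\sigma(0).\tag{6}
$$

We call this the ambient motion. Its acceleration at the point $X$ is $(\ddot\rho/\rho)X$. We define the excess acceleration due to the filament, and its moments, by

$$
\tilde a=\ddot X-\frac{\ddot\rho}{\rho}X,\qquad \mathcal A_n(t)=\rho^2\int|\tilde a|^n\,d^2x_0 .\tag{7}
$$

The weight $\rho^2d^2x_0$ is the number of particles per unit length divided by the ambient number density. The axial stretching cancels in this ratio.

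Suppose $0<\sigma_-\le\sigma\le\sigma_+\le1/(2\tau)$. The contraction rate $m=-\dot\rho/\rho$ then satisfies

$$
\tau\dot m=\tau m^2-m+\frac\sigma2,\qquad \frac{\sigma_-}2\le m\le m_+:=\frac{\sigma_+}{1+\sqrt{1-2\tau\sigma_+}},\tag{8}
$$

because this interval contains $m(0)$ and is invariant.

## IV. Statistical analysis of the particle distribution

In this section the flow is a Burgers vortex with $Re\ge1$, and $\chi=\tau\sigma$ is smaller than an absolute constant. Define

$$
y=\frac{r^2}{\delta^2},\quad \Omega_0=\frac L{\delta^2},\quad h(y)=\frac{f(y)^2}{y^2},\quad s=\frac{\tau}{\tau_c},\quad \tau_c=\frac{\sigma}{2\Omega_0^2}=\frac{32\pi^2}{\sigma Re^2}.
$$

Then $\tau\Omega^2=\sigma s\,h(y)/2$, and $h$ decreases from 1 to 0. The value $s=1$ is the threshold of Ref. [8]. All constants in this section are independent of $s$ and $Re$.

### A. Validity of the small-inertia approximation

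Maxey's approximation [16] equates the particle and fluid accelerations. Its validity here is not obvious, since $\tau\Omega_0$ may be arbitrarily large. It holds because particles never reach the region where it would fail.

Let $D=\dot r+mr$ and $\ell_p=r^2\dot\theta$. Equations (3), (4) and (8) give

$$
\tau\dot\ell_p=\ell-\ell_p,\qquad \dot D=-\Big(\frac1\tau-m\Big)D+\frac{\ell_p^2}{r^3},\qquad \tilde a_r=-\frac D\tau,\qquad \tilde a_\theta=\frac{\ell-\ell_p}{\tau r}.\tag{9}
$$

Initially $\ell_p=\ell$ and $D=0$, so $D\ge0$ at all times. By (8), $m=\tfrac12\sigma[1+O(\chi)]$.

**Lemma.** *If a particle starts where $\tau\Omega^2\le\sigma/4$, then*

$$
D=\tau\Omega^2r\,[1-e^{-t/\tau}+O(\chi)]\quad\text{for all }t,\tag{10}
$$

$$
|\tilde a|=\Omega^2r\,[1+O(\chi+Re^{-2})]\quad\text{for }t\ge\tau\ln(1/\chi).\tag{11}
$$

*Proof.* Follow the particle until the first time that $\tau\Omega^2=\sigma$ or $D=2\sigma r$. Up to that time, $|\dot r|\le2\sigma r$. Since $0\le d\ln\ell/d\ln r\le2$, both $r$ and $\ell$ change by at most a factor $e^{4\sigma t'}$ over a lag $t'$. Integrating the first two equations in (9) against their exponential kernels gives $\ell_p=\ell[1+O(\chi)]$, and then (10).

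By (10), $D$ cannot reach $2\sigma r$ first. To reach $\tau\Omega^2=\sigma$, the angular velocity must double. This takes a time at least $\ln2/(2\sigma)$, because $\dot r\ge-\sigma r$. At that moment (10) gives $D=\sigma r[1+O(\chi)]>mr$. The particle would then be moving outward, toward smaller $\Omega$, which is impossible at a first passage. Hence (10) always holds.

For the azimuthal component, the inequality $y^2e^{-y}\le f^2$ gives

$$
|\dot\ell|\le4\sigma L\,ye^{-y}\le4\sigma\,\ell\,\Omega/\Omega_0 .
$$

Now $\ell-\ell_p=\int_0^te^{-t'/\tau}\dot\ell(t-t')\,dt'$. It follows that $|\tilde a_\theta|\le C(\sigma/\Omega_0)\Omega^2r$, where $\sigma/\Omega_0=8\pi/Re$. Combining the two components proves (11). ∎

Equation (11) is a quantitative form of the observation in Ref. [1] that weakly inertial particles have the acceleration of the fluid at their position.

### B. Formation of preferential concentration

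Let $\pi\delta^2M(y,t)$ be the weight of the particles with $r^2\le\delta^2y$. For tracers, $M=y$. Set $y_s=0$ for $s\le1$, and define $y_s$ by $s\,h(y_s)=1$ for $s>1$. Put

$$
M_s(y)=y\,e^{-\Phi_s(y)},\qquad \Phi_s(y)=\int_y^\infty\frac{s\,h(y')}{1-s\,h(y')}\,\frac{dy'}{y'}\qquad(y>y_s),\tag{12}
$$

and $M_s(y)=0$ for $y\le y_s$. Let $Y_s(b)$, $b>0$, be the inverse function of $M_s$.

**Theorem 1.** *With $s_\pm=s(1\pm C\chi)$, every limit point of $M(y,t)$ as $t\to\infty$ lies between $M_{s_+}(y)$ and $M_{s_-}(y)$.*

*Proof.* Set $b=\rho^2|x_0|^2/\delta^2$ and $q=\ln(y/b)$. The weight of the particles is $\pi\delta^2\,db$. Along a trajectory, $\dot b=-2mb$ and $\dot q=2D/r\ge0$. For a particle covered by the Lemma,

$$
s_-h(be^q)\le-b\,\frac{dq}{db}\le s_+h(be^q).
$$

The upper bound holds at all times, and the lower bound for $t\ge\tau\ln(1/\chi)$.

By (12), $q_s=\ln(Y_s/b)$ solves $-b\,dq_s/db=s\,h(be^{q_s})$, with $q_s(\infty)=0$. Since $h$ decreases, this equation preserves order and does not amplify differences as $b$ decreases.

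Fix the final value of $b$ and let $t\to\infty$. The corresponding $|x_0|$ tends to infinity, so the Lemma applies, and the initial layer occurs where $q_{s_-}\to0$. Therefore

$$
q_{s_-}(b)-o(1)\le q\le q_{s_+}(b).\tag{13}
$$

Integrating over $b$, with $y\ge b$ for domination, proves the claim. ∎

We record two further consequences of the equation for $q_s$. Monotonicity of $h$ gives

$$
(s_-/s)\,q_s\le q_{s_-}\le q_s\le q_{s_+}\le(s_+/s)\,q_s .\tag{14}
$$

Comparison with the case $h\propto y^{-2}$, which is solved explicitly, gives

$$
b^2+s\,f(y_s)^2\le Y_s(b)^2\le b^2+s.\tag{15}
$$

Here $y_s=\sqrt s\,f(y_s)$, so $y_s\sim\sqrt s$ for large $s$.

## V. Statistical properties of the acceleration

### A. An exact law at all Stokes numbers

We now take $Re=\infty$ and allow any $\tau>0$. Particles are seeded in $|x_0|\ge r_0$, for an arbitrary $r_0>0$. Let $N=(\rho^2+\tau^2\dot\rho^2)^{1/2}$.

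**Theorem 2.** *Let $\sigma(t)$ be bounded and continuous. Assume that the equation in (6) is uniformly stable: each of its solutions obeys $N(t)\le Ce^{-c(t-t')}N(t')$ for $t\ge t'$, with fixed $c,C>0$. Then, as $T\to\infty$,*

$$
\tau\int_0^T\mathcal A_2\,dt=\frac{\Gamma^2}{4\pi}\ln\frac1{N(T)}+O(\ln T).\tag{16}
$$

*In particular, if the ambient contraction exponent $\lambda=-\lim T^{-1}\ln N(T)$ exists, then $\tau\overline{\mathcal A_2}=\Gamma^2\lambda/4\pi$.*

*Proof.* Choose units with $\tau=L=1$. By symmetry, take $x_0$ real and positive.

*Step 1: an energy identity.* The equation of motion is

$$
\ddot X+\dot X+\tfrac12\sigma X=U=i/X^* .
$$

By the first equation in (9), $\ell_p=\mathrm{Im}(X^*\dot X)\equiv1$. Hence $\ddot r+\dot r+\sigma r/2=r^{-3}$, and the particle never reaches the axis.

Introduce the Wronskian $p=\rho\dot X-\dot\rho X$, a particle analogue of Lundgren's change of variables [14]. It satisfies

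$$
\dot p=\rho\,\tilde a,\qquad \dot p+p=\rho U,\qquad p(0)=i/x_0 .\tag{17}
$$

In particular, $\mathcal A_2=\int|\dot p|^2d^2x_0$, which gives a meaning to $\mathcal A_2$ at zeros of $\rho$.

Since $\mathrm{Im}(X^*\dot p)=\rho\dot\ell_p=0$, the vector $\dot p$ is radial, and so is orthogonal to $U$. Therefore

$$
\frac d{dt}\frac{|p|^2}2=-|\dot p|^2 .
$$

With $\kappa(x_0)=x_0|p(T)|\in[0,1]$, integration over time and seeding position gives

$$
\int_0^T\mathcal A_2\,dt=\pi\int_{r_0}^\infty(1-\kappa^2)\,\frac{dx_0}{x_0}.\tag{18}
$$

Also, $\mathrm{Im}(X^*p)=\rho$ and $|p|\le1/x_0$, so

$$
r\ge|\rho|\,x_0 .\tag{19}
$$

It remains to show that $\kappa$ passes from 0 to 1 near $x_0=1/N(T)$.

*Step 2: passages of $\rho$ through zero.* Write $(\rho,\dot\rho)=N(\sin\varphi,\cos\varphi)$. Then

$$
\dot\varphi=\cos^2\varphi+\sin\varphi\cos\varphi+\tfrac12\sigma\sin^2\varphi .
$$

This is bounded, and it exceeds $1/2$ near the zeros of $\sin\varphi$.

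On a time interval $J$ of unit length, $N$ stays within a constant factor of its value $N_J$ at the start of $J$. The time spent in $J$ with $|\rho|<N_J/v$ is thus at most $C/v$, for every $v\geq1$. Integrating over $v$ gives, for every $H>0$,

$$
\int_J\min\big(H,\,N_J/|\rho|\big)\,dt\le C\ln(2+H).\tag{20}
$$

*Step 3: the displacement caused by the swirl.* Let $R=X-\rho x_0$ and $K=1+\max_{[0,T]}(|R|+|\dot R|)$. The function $R$ solves the ambient equation forced by $U$, with $R(0)=0$ and $|\dot R(0)|\le1/r_0$. Uniform stability gives

$$
K\le C\Big(1+\max_{J\subset[0,T]}\int_J|U|\,dt\Big).
$$

Suppose first that $x_0N_J\ge1$. By (19), $|U|\le1/(x_0|\rho|)$. Because $r|\dot X|\ge\ell_p=1$, we also have $|U|\le|\dot X|\le C(x_0+K)$. Then (20) gives $\int_J|U|\,dt\le C\ln(2+x_0+K)$.

Suppose instead that $x_0N_J<1$. Then $r$ and $|\dot r|$ are at most $CK$ on $J$. Integrating the radial equation gives $\int_Jr^{-3}dt\le CK$, and Hölder's inequality gives $\int_J|U|\,dt\le CK^{1/3}$.

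Both bounds are sublinear in $K$, so

$$
K\le C\ln(2+x_0).
$$

*Step 4: the transition.* Put $B=x_0N(T)$. Since $p=\rho\dot R-\dot\rho R$, we have $\kappa\le BK$.

For the opposite bound, (17) gives

$$
x_0p(T)-i=\int_0^Te^{-(T-t)}\,(x_0\rho U-i)\,dt,\qquad x_0\rho U-i=-iR^*/X^* .
$$

By (19), $|x_0\rho U-i|\le\min\{2,\,K/(x_0|\rho|)\}$. Stability implies $N_J\ge cN(T)$ for every $J\subset[0,T]$. Applying (20) on each unit interval and summing the exponential weights yields

$$
1-\kappa\le C(K/B)^{1/2}.
$$

Finally, $e^{-CT}\le N(T)\le Ce^{-cT}$ for large $T$. We split the integral (18) into three ranges.

- For $B\le1/T$, we have $K\le CT$ and $\kappa\le CBT$. This range contributes $\ln[1/(r_0TN(T))]+O(1)$.
- The range $1/T<B<T^2$ contributes at most $3\ln T$.
- For $B\ge T^2$, we have $K\le CB^{1/2}$ and $1-\kappa\le CB^{-1/4}$. This range contributes $O(1)$.

Restoring units turns the prefactor $\pi$ into $\pi L^2=\Gamma^2/4\pi$, which proves (16). ∎

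For constant $\sigma>0$, Eq. (6) is uniformly stable at every $\tau$, and

$$
\lambda=\mathrm{Re}\,\frac{1-\sqrt{1-2\tau\sigma}}{2\tau}.
$$

This gives (1). One formula thus connects the centrifugal regime, $\overline{\mathcal A_2}\simeq\mathcal E/\tau$, with the regime $\overline{\mathcal A_2}=\Gamma^2/(8\pi\tau^2)$, which has the $\tau^{-2}$ scaling of strong filtering.

The theorem also covers every continuous strain history with $0<\sigma_-\le\sigma\le\sigma_+\le1/(2\tau)$. Indeed, (6) factors as $(\partial_t+1/\tau-m)(\partial_t+m)\rho=0$, and both rates are bounded below by positive constants. When the time averages exist, (8) gives $\lambda=\overline m=\overline\sigma/2+\tau\overline{m^2}$. Since $m^2\le m_+m$,

$$
\overline{\mathcal E}\le\tau\overline{\mathcal A_2}\le\frac{2\,\overline{\mathcal E}}{1+\sqrt{1-2\tau\sigma_+}} .\tag{21}
$$

The quantity $\tau|\boldsymbol a|^2$ is the power dissipated by drag per unit particle mass. As $\tau\to0$, the particles therefore lose to drag exactly what the fluid loses to viscosity, although they stay outside the viscous core.

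### B. The crossover from tracers

We return to the Burgers vortex of Sec. IV. Put

$$
\alpha(y)=\frac{f(y)^2}{y^{3/2}},\qquad F_n(s)=\int_0^\infty\alpha\big(Y_s(b)\big)^n\,db .
$$

**Theorem 3.** *Let $n\ge1$, and let $\tau\sigma$ be smaller than a constant depending only on $n$. For all $Re\ge1$, every limit point of $\mathcal A_n(t)$ as $t\to\infty$ equals*

$$
\pi\delta^2\,(\Omega_0^2\delta)^n\,F_n(s)\,\big[1+O(\tau\sigma+Re^{-2})\big].\tag{22}
$$

*The error constant depends only on $n$.*

*Proof.* The particles not covered by the Lemma start in a bounded disc, so their weight is $O(\rho^2)\to0$. Their excess acceleration is bounded. Indeed, $w=\dot X+mX$ obeys $\tau\dot w=U-(1-\tau m)w$, so $|w|\le2\max|U|$, and $\tilde a=(U-w)/\tau$. These particles can be discarded.

For the others we use (11), with $\Omega^2r=\Omega_0^2\delta\,\alpha(y)$. Since $|d\ln\alpha/d\ln y|\le3/2$, Eqs. (13) and (14) give

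$$
\alpha(y)^n=\alpha(Y_s)^n\exp[O(n\chi q_s)+o(1)].
$$

The bound $\alpha(y)\le C\min(1,b^{-3/2})$ allows us to take $t\to\infty$ under the integral over $b$.

Let $b_*=\max(1,\sqrt s)$. By (15),

$$
q_s\le\ln(1+b_*/b),\qquad \alpha(Y_s)\le C\max(b,b_*)^{-3/2},
$$

and $\alpha(Y_s)\ge c\,b_*^{-3/2}$ for $b_*\le b\le2b_*$. Consequently,

$$
\int_0^\infty\alpha(Y_s)^n\,q_s\,e^{q_s/2}\,db\le C_nb_*^{1-3n/2}\le C_n'F_n(s).
$$

The exponential factor therefore changes the integral by a relative amount $O(\chi)$, uniformly in $s$. ∎

**The variance.** For $n=2$, Eq. (22) is Eq. (2) with $G(s)=sF_2(s)$. Using $\alpha^2=f^2h/y$ and $s\,h\,db/b=-dq_s$, and integrating by parts,

$$
G(s)=\int_0^\infty f(Y_s)^2e^{-q_s}\,dq_s=\int_0^\infty\Big(1-\frac{M_s(y)}y\Big)\frac{d f^2}{dy}\,dy .\tag{23}
$$

Thus $G$ is the fraction of particles missing inside a given radius, averaged over the core. It increases with $s$ and satisfies $0\le1-G(s)\le2e^{-y_s}$. As $s\to0$, dominated convergence gives

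$$
\frac{G(s)}s\to\int_0^\infty\frac{(1-e^{-y})^4}{y^3}\,dy=18\ln3-28\ln2\simeq0.367 .
$$

The variance has the tracer value $0.367\,\mathcal E/\tau_c$ for $\tau\ll\tau_c$, and equals $\mathcal E/\tau$ for $\tau_c\ll\tau\ll1/\sigma$. At fixed $\Gamma$ and $\sigma$, the two limits do not commute:

$$
\lim_{\nu\to0}\lim_{\tau\to0}\tau\mathcal A_2=0,\qquad \lim_{\tau\to0}\lim_{\nu\to0}\tau\mathcal A_2=\mathcal E .
$$

At the crossover $s=1$, the local Stokes number $\tau\Omega_0=\sqrt{\tau\sigma/2}$ is still small. The drop is therefore caused by expulsion, before filtering can act.

**Higher moments and the distribution.** For $s\gg1$, Eq. (15) gives $r^4\simeq\delta^4b^2+r_v^4$, where $r_v=(2\tau L^2/\sigma)^{1/4}$ is the radius of the void. Hence

$$
\mathcal A_n\simeq\pi c_nL^{2n}\,r_v^{\,2-3n}\propto\tau^{-(3n-2)/4},\qquad c_n=\int_0^\infty(1+v^2)^{-3n/4}\,dv .\tag{24}
$$

In the same limit, the weight of particles with $|\tilde a|>A$ is

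$$
\mathcal P(A|\tau)=\pi\,(r_A^4-r_v^4)_+^{1/2},\qquad r_A=(L^2/A)^{1/3}.\tag{25}
$$

The tracer power law $A^{-2/3}$ is cut off at $A=L^{1/2}(\sigma/2\tau)^{3/4}$, independently of viscosity.

**Application to turbulence.** This step is a model. Following Ref. [13], suppose that the intense structures are well-separated Burgers vortices, with length $d\Lambda(\Gamma,\sigma)$ per unit volume, surrounded by the mean particle density. At small $St$, their contribution to the variance is then

$$
\frac1\tau\int\mathcal E\;G(\tau/\tau_c)\,d\Lambda .
$$

It is at most $1/\tau$ times the dissipation that they carry, whatever the Reynolds number.

In Kolmogorov units, the crossover is at $St_c=8\pi^2(\delta/\eta)^2/Re^2$. The illustrative values $\delta=5\eta$ and $Re=200$ give $St_c\simeq0.05$, below the smallest Stokes number of Ref. [1]. With $\delta\propto\eta$ and $Re\propto R_\lambda^{1/2}$, as reported for intense vortices [17], the model predicts $St_c\propto1/R_\lambda$.

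### C. Transient regime and filaments without symmetry

The $1/\tau$ law needs neither axisymmetry nor a fixed axis. Let a thin filament move along $Z(t)$, and measure $X$ from its axis. Assume that, for $0\le t\le T$ and in a disc around the axis,

$$
u=\dot Z+iL/X^*+v(X,t),\qquad v(0,t)=0,\qquad \nabla\cdot v=-\sigma(t),\tag{26}
$$

where $Z$ and $v$ are of class $C^2$ and otherwise arbitrary.

This includes any finite set of parallel filaments moving in each other's field and in a uniform strain that stretches along their axes, as long as they do not collide. Without strain, such point-vortex flows are inviscid limits of Navier–Stokes solutions [18].

Set $\Sigma(t)=\int_0^t\sigma\,dt'$ and $I(t)=\int_0^te^{2\Sigma}dt'$. As $\tau\to0$, the weight per unit length becomes $e^{-\Sigma}d^2x_0$.

**Theorem 4.** *In fixed units, seed the particles in $\tau^{1/3}\le|x_0|\le R_0$, with $R_0$ small and independent of $\tau$. For $0<t\le T$, their transverse acceleration satisfies*

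$$
\lim_{\tau\to0}\;\tau\,e^{-\Sigma(t)}\int|a|^2\,d^2x_0=\frac{\Gamma^2}{16\pi}\,\frac{d\ln I}{dt}.\tag{27}
$$

*Proof.* Assume provisionally that $c\tau^{1/3}\le r\le R_1$ and $|a|\le2L^2/r^3$, with $c$ and $R_1$ small. Put $\vartheta=\tau^{1/3}+r$.

Differentiating (3) gives

$$
\tau\dot a+a=D_tu-\tau(a\cdot\nabla)u,
$$

where $D_tu=-L^2X/r^4+O(1/r)$ and $|\nabla u|=O(r^{-2})$. Also, $\dot X=iL/X^*+v-\tau a$, so $|\dot X|/r=O(\tau^{-2/3})$. Integrating against the kernel $e^{-t'/\tau}$, with $a(0)=0$, yields

$$
a=-(1-e^{-t/\tau})\,L^2X/r^4+O(\vartheta\,r^{-3}).\tag{28}
$$

It follows that $\dot\theta=Lr^{-2}[1+O(\vartheta)]$ and

$$
\frac{dr^2}{dt}=r^2\,[-\sigma+g(\theta,t)+O(r)]+\frac{2\tau L^2}{r^2}\,[1-e^{-t/\tau}+O(\vartheta)] .
$$

Here $g$ is the second harmonic produced by the traceless symmetric part of $\nabla v(0,t)$. It has a periodic primitive $\hat g$ in $\theta$. In the variable $S=r^2-r^4\hat g/L$, the term $g$ cancels, and

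$$
\frac{dS^2}{dt}=-2[\sigma+O(\vartheta)]\,S^2+4\tau L^2\,[1-e^{-t/\tau}+O(\vartheta)] .
$$

Hence $c'|x_0|\le r\le C'(|x_0|+\tau^{1/4})$, with $c'$ and $C'$ depending only on $L$, $\sigma$ and $T$. Together with (28), this strictly improves the provisional bounds when $c<c'$ and $R_0$, $\tau$ are small. They therefore hold up to time $T$.

At fixed $t>0$, integration gives

$$
r^4=e^{-2\Sigma}\big(|x_0|^4+4\tau L^2I\big)\,\big[1+O(|x_0|+\tau^{1/4})\big].\tag{29}
$$

By (28), $|a|^2=L^4r^{-6}$ with the same relative accuracy. Rescale $x_0$ by $\tau^{1/4}$ and apply dominated convergence. The left side of (27) becomes

$$
\pi L^4e^{2\Sigma}\int_0^\infty(\xi^2+4L^2I)^{-3/2}\,d\xi=\frac{\pi L^2e^{2\Sigma}}{4I},
$$

which equals the right side. ∎

For constant $\sigma>0$, Eq. (27) gives $\mathcal E/(1-e^{-2\sigma t})$. The variance thus settles on the strain time, independently of $\tau$. For any history with $0<\sigma_-\le\sigma\le\sigma_+$, the long-time average of the right side is again $\overline{\mathcal E}$. Without strain, it is $\Gamma^2/(16\pi t)$, one half of the viscous dissipation (5) of a vortex spreading from a line.

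## VI. Acceleration of polydisperse suspensions

Let the response times have density $Q(\tau)$ and mean $\bar\tau$. Since the particles are passive, the monodisperse statistics are averaged against $Q$.

If all response times lie in $\tau_c\ll\tau\ll1/\sigma$, Eq. (24) and Jensen's inequality give

$$
\frac{\mathcal A_n^{\rm poly}}{\mathcal A_n(\bar\tau)}\simeq\int\Big(\frac{\bar\tau}\tau\Big)^{(3n-2)/4}Q(\tau)\,d\tau\ge1 .\tag{30}
$$

The variance is thus set by the harmonic mean of the response times. This quantifies the bias, noted in Ref. [1], of describing a suspension by its mean Stokes number.

Polydispersity also changes the form of the tail. Suppose that $Q(\tau)\simeq Q_0\tau^{\gamma-1}$ as $\tau\to0$, with $\gamma>0$. In the limiting law (25), only particles with $\tau<\tau_A=\sigma r_A^4/(2L^2)$ can exceed $A$. For large $A$,

$$
\int\mathcal P(A|\tau)\,Q(\tau)\,d\tau\simeq\pi Q_0\,r_A^2\,\tau_A^\gamma\int_0^1x^{\gamma-1}\sqrt{1-x}\,dx\;\propto\;A^{-(2+4\gamma)/3}.\tag{31}
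$$

Each species has bounded acceleration, yet the mixture has a power-law tail fixed by its smallest particles.

## VII. Conclusions and perspectives

For stretched vortex filaments, the behavior observed in Ref. [1] can be derived from the equations of motion, with explicit constants. We have shown that:

(i) At infinite Reynolds number, the acceleration variance is $\Gamma^2\lambda/(4\pi\tau)$ at every Stokes number. At small inertia, this is the viscous dissipation divided by $\tau$.

(ii) At small inertia and large Reynolds number, the stationary statistics, in units of the core, depend only on $\tau\sigma Re^2$. The "almost singular" tracer limit is a crossover that becomes a true singularity as $Re\to\infty$, with the exponents (24).

(iii) The $1/\tau$ law survives filament motion, interactions and non-axisymmetric strain.

We have not proved these laws for fully developed turbulence, where filaments are curved, have finite lifetimes and coexist with other structures. The linear ambient strain is also a strong idealization when $\tau\sigma\gtrsim1$. Simulations with $St$ well below 0.1 could test how much of the result carries over. Conditioned on intense filaments, $\tau\mathcal A_2/\mathcal E$ should collapse onto the single curve $G(\tau/\tau_c)$, which has no adjustable parameter.
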